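# Algebraic Hardness, Derandomization and Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kumar, Saptharishi and Solomon showed that explicit constant-variate polynomials of degree $d$ and complexity $d^{\Omega(1)}$ give hitting sets of polynomial size for algebraic circuits. We show that hardness of this kind, constructible with an NP oracle, is forced by any non-trivial identity test, even a nondeterministic one that reads the circuit. For example:

> Suppose univariate circuits of size and degree $n$ over prime fields can be tested for zero in time $n^{1.99}$, instead of the obvious $n^{2+o(1)}$. Then polynomial-size hitting sets for all circuits of polynomial degree over $\mathbb Q$ can be built in polynomial time with an NP oracle, and identity testing is in NP on infinitely many input lengths.

This gives an equivalence between white-box tests, hard constant-variate polynomials and hitting sets, when an NP oracle is allowed in the construction.

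We also show that border hardness defeats nondeterministic adversaries:

> If explicit constant-variate polynomials have border complexity $d^{\Omega(1)}$, then an explicit polynomial map with constant seed length escapes every non-dense projection of the zero set of a small circuit, of any degree.

This answers a question of the same authors in a stronger form. It also shows that explicit hitting sets for $\overline{\mathsf{VP}}$ yield optimally rigid matrices whose entries are explicit polynomials in a constant number of variables.

## 1 Introduction

Polynomial identity testing (PIT) asks whether an algebraic circuit computes the zero polynomial. A random evaluation decides this, and a long line of work aims to replace the randomness by a hard polynomial. A *white-box* test may read the circuit. A *black-box* test only evaluates it.

**Definition 1.1.** A set $\mathcal H\subseteq\mathbb Z^n$ is a *hitting set* for a class of polynomials if every nonzero member of the class is nonzero somewhere on $\mathcal H$. A polynomial map $G:\mathbb C^\ell\to\mathbb C^n$ is a *generator* for the class if $C\circ G\ne0$ for every nonzero member $C$. Its *seed length* is $\ell$.

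Guo, Kumar, Saptharishi and Solomon [GKSS19] found an assumption that gives a complete derandomization: an explicit polynomial of degree $d$ in a constant number of variables that needs circuits of size $d^{\Omega(1)}$. This paper studies whether that assumption is needed and what else follows from it.

**Counting constants.** When a circuit is the input to an algorithm, its constants must be written down. We write $\mathcal C(n,d,s)$ for the $n$-variate circuits over $\mathbb Q$ of syntactic degree at most $d$ and bit length at most $s$. The language PIT consists of the zero circuits whose degree is at most their padded length. In our results on border complexity $\underline L$, complex constants are free and only gates are counted.

### 1.1 Prior work

**From hardness to hitting sets.** Kabanets and Impagliazzo [KI04] obtain hitting sets of size $s^{O(\log s)}$ from exponentially hard multilinear polynomials. The generator of [GKSS19] reaches polynomial size from constant-variate hardness. It follows that slightly non-trivial hitting sets for constant-variate circuits can be *bootstrapped* to polynomial size, which sharpens [AGS19, KST23]. These bootstrapping theorems all need a black-box hypothesis, because they get a hard polynomial by interpolating through the hitting set [HS80].

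**From white-box tests to hardness.** The known converses are much weaker. By [KI04], derandomizing PIT implies that either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent is hard; see [CIKK15] for a refinement. Chukhin, Gajulapalli, Golovnev and Mihajlin [CGGM26] prove a constant-free dichotomy of this kind unconditionally. They also show that $\mathrm{PIT}\in\mathsf{NP}$ implies either $\mathsf{VP}\ne\mathsf{VNP}$ or nondeterministic constructions of hard constant-degree polynomials. Williams [Wil16] showed that a subquadratic test for univariate circuits would imply Boolean lower bounds.

A separation of $\mathsf{VP}$ from $\mathsf{VNP}$ has recently been announced by OpenAI (see the account in [Raz26, §1]). We do not use it. It would satisfy the algebraic side of these dichotomies, but lower bounds for such polynomials are not known to give polynomial-size hitting sets.

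**Question 1.2.** Does a fast white-box test require constant-variate hardness? Can a slightly non-trivial white-box test be bootstrapped?

**Beyond circuits of low degree.** The analysis in [GKSS19] depends polynomially on the degree of the circuit being tested. Its authors ask whether border hardness removes this dependence. For the generator of [KI04], whose seed length is at least logarithmic, the corresponding statement follows from Bürgisser's theorem on factors [Bür04].

Many construction problems ask for more, namely for escaping the *image* of a polynomial map. Rigid matrices [Val77] and elusive functions [Raz10] are examples. The equations of such images are not known to have small circuits. They can be computed in polynomial space [KV21, CT23], so earlier connections go through the hardness of that much larger class.

**Question 1.3.** Does hardness against ordinary circuits suffice to escape such images with a constant seed length?

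### 1.2 Our results

A nondeterministic algorithm *certifies zeroness* if it has an accepting path exactly when its input circuit computes zero. Deterministic tests are a special case. The class $\mathsf{FP}^{\mathsf{NP}}$ is deterministic polynomial time with an NP oracle; parameters are given in unary.

A $k$-variate circuit of degree $D$ with $D^\beta$ gates can be tested on a grid with $O(D^{k+\beta})$ field operations. Any polynomial saving over this suffices.

**Theorem 1.4 (Bootstrapping white-box tests).** *Let $k\ge1$ and $\beta,\varepsilon>0$ be constants. Suppose that, given a prime $D<p\le2D$, zeroness of $k$-variate circuits over $\mathbb F_p$ of degree at most $D$ with at most $D^\beta$ gates can be certified in time $O(D^{k+\beta-\varepsilon})$. Then:*

1. *hitting sets for $\mathcal C(s,s,s)$ can be constructed in $\mathsf{FP}^{\mathsf{NP}}$, for all $s$;*
2. *some language in $\mathsf{NP}$ agrees with PIT on infinitely many input lengths.*

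The proof uses only the following consequence of the hypothesis, which also follows from $\mathrm{PIT}\in\mathsf{NP}$.

**Definition 1.5.** A *non-trivial test* exists if there are constants $0<\varepsilon\le1$ and $c$ such that, for every large constant $k$, zeroness in $\mathcal C(k,d,s)$ with $d\le s$ can be certified in time $O(d^{(1-\varepsilon)k}s^c)$. A test *with preprocessing* also receives a string, of length within the same bound, computed from $d$ and $s$ in $\mathsf{FP}^{\mathsf{NP}}$.

**Theorem 1.6 (Tests, hardness and hitting sets).** *The following are equivalent.*

- **(a)** *A non-trivial test with preprocessing exists.*
- **(b)** *For some $k$ and $\delta>0$, an $\mathsf{FP}^{\mathsf{NP}}$ algorithm outputs, for all large $d$, a $k$-variate polynomial of degree at most $d$ with coefficients in $\{-1,0,1\}$ that has no circuit in $\mathcal C(k,d^2,d^\delta)$.*
- **(c)** *Hitting sets for $\mathcal C(s,s,s)$ can be constructed in $\mathsf{FP}^{\mathsf{NP}}$.*

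*If a non-trivial test exists without preprocessing, then conclusion 2 of Theorem 1.4 also holds.*

Thus any proof of $\mathrm{PIT}\in\mathsf P$ also proves a constant-variate lower bound, with no alternative conclusion and at all large degrees.

### Nondeterministic adversaries

A *nondeterministic circuit* is a multi-output circuit $\Phi(x,w)$ over $\mathbb C$ of arbitrary degree. It *accepts* the set
$$Y_\Phi=\{x\in\mathbb C^n:\ \Phi(x,w)=0\text{ for some }w\}.$$
Call $\Phi$ *thin* if the Zariski closure $\overline{Y_\Phi}$ is not all of $\mathbb C^n$. A map *eludes* $\Phi$ if its image is not contained in $\overline{Y_\Phi}$. Let $\mathsf{Gen}_P$ be the generator of [GKSS19], recalled in Section 2.4.

**Theorem 1.7.** *There is a constant $c_1$ with the following property. Let $P\in\mathbb C[z_1,\dots,z_k]$ have degree at most $d$, let $s\ge2$, and suppose $\underline L(P)>(s^kkd)^{c_1}$. Then $\mathsf{Gen}_P$ eludes every thin nondeterministic circuit with at most $s$ gates.*

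With one output and no $w$, this says that $\mathsf{Gen}_P$ is a generator for all circuits with $s$ gates, whatever their degree. That answers the question from [GKSS19].

In the next statement, *explicit* means that the integer coefficients can be listed in deterministic polynomial time.

**Corollary 1.8.** *The following are equivalent, and both hold if $\overline{\mathsf{VP}}$ has explicit hitting sets of polynomial size.*

- **(a)** *For some $k$ and $\delta>0$ there are explicit $k$-variate polynomials $P_d$ of degree at most $d$ with $\underline L(P_d)\ge d^\delta$ for all large $d$.*
- **(b)** *For some constant $\ell$ and all $n\le s$, there is an explicit map $\mathbb C^\ell\to\mathbb C^n$ of degree $\mathrm{poly}(s)$ that eludes every thin nondeterministic circuit with $s$ gates.*

*They imply explicit objects of the following kinds, with entries of degree $\mathrm{poly}(n)$ in $\mathbb Z[t_1,\dots,t_\ell]$. Ranks are over the algebraic closure of $\mathbb C(t_1,\dots,t_\ell)$.*

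- *$n\times n$ matrices in which, for every $r<n$, at least $(n-r)^2$ entries must change to bring the rank down to $r$.*
- *$n\times n\times n$ tensors of border rank at least $n^2/3$.*
- *Maps to $\mathbb C^n$ whose image lies in the image of no quadratic map from $\mathbb C^{n-1}$.*

**What is not proved.** These results are implications, and none derandomizes PIT unconditionally. Theorems 1.4 and 1.6 use nondeterminism or an NP oracle, and they charge for constants. Corollary 1.8 produces matrices of polynomials, not matrices of small integers.

### 1.3 An overview of the proofs

**White-box tests.** We follow the algorithmic method of Williams [Wil13]. Encode a nondeterministic computation as a constant-variate polynomial. If that polynomial has a small circuit, we can guess the circuit and check it with the identity test, faster than running the computation. A diagonal argument shows that this cannot always succeed.

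The difficulty is that the test saves only an $\varepsilon$ fraction of the variables, while the usual encoding of a circuit's wiring triples their number. We instead arrange a computation as an $N\times N$ table in which every column runs the same Boolean circuit. Each row is then one gate, and checking it is one identity that the test settles in less than $N$ steps. So *one column of a new table can check one row of the old table*, and the checking computation has the same shape as the computation it checks.

The diagonal arguments adapt those of Žák [Žák83], Fortnow and Santhanam [FS16], and Chen, Lyu and Williams [CLW20]. Characterizing lower bounds by algorithms with preprocessing is due, for Boolean circuits, to Ren, Santhanam and Wang [RSW22].

**Nondeterministic circuits.** If $\mathsf{Gen}_P$ lies in $\overline{Y_\Phi}$, then $P$ satisfies an algebraic differential equation along every line. The equation may have exponential degree, and we have no circuit for it. Its *roots* at generic points are nevertheless easy, because Newton iteration can be run on a perturbation of $\Phi$. This extends the perturbation idea of [Bür04] to systems.

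The generator may pass only through singular points, where solutions of a perturbed differential equation need not converge to $P$. We therefore never solve a perturbed differential equation. We recover one Taylor coefficient, take the limit, and only then recover the next. Each step adds to the border complexity, so the costs do not multiply.

## 2 Notation and preliminaries

We write $[\tau^j]f$ for the coefficient of $\tau^j$ in $f$. A nonzero polynomial of individual degree at most $e$ is nonzero somewhere on $\{0,\dots,e\}^n$.

### 2.1 Algebraic circuits

Each gate is a variable, an affine combination $\alpha g+\beta h+\gamma$ of earlier gates, or a product $gh$. Its *degree* is respectively $1$, the maximum, or the sum of the degrees of its inputs. Substituting a constant $c$ for a variable means using $0\cdot x+c$, which does not raise the degree. Rational circuits are written in a fixed encoding that allows padding.

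**Fact 2.1.** *For every gate $g$ of a circuit in $\mathcal C(n,d,s)$ there is a positive integer $\mu\le2^{O(sd)}$ such that $\mu g$ has integer coefficients whose absolute values sum to at most $2^{O(sd)}$. The denominators can be cleared in time $\mathrm{poly}(s,d)$ without adding gates.*

This follows by induction with $\mu=q^{\deg g}$, where $q$ is the product of the denominators used up to $g$. In particular, gate values at $B$-bit integer points have $\mathrm{poly}(s,d,B)$ bits.

**Fact 2.2 (Strassen's homogenization).** *Suppose a circuit has $s$ gates and any degree. Then the part of its output of degree at most $d$ has a circuit of degree at most $d$ with $O(sd^2)$ gates. Its constants are those of the original circuit and the values of the original gates at the origin, together with $0$ and $1$.*

We also use interpolation. If $f$ has degree at most $e$ in $\tau$, then $[\tau^j]f$ is a linear combination of the values at $\tau=0,\dots,e$, with rational coefficients of $\mathrm{poly}(e)$ bits. This also gives circuits for derivatives of any order in one variable.

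### 2.2 Border complexity

Work over an algebraically closed field of characteristic zero. For a tuple $f$ of polynomials, $\underline L(f)\le s$ means that $f$ lies in the Zariski closure of the tuples computed with at most $s$ gates. This closure is cut out by polynomial equations over $\mathbb Q$ that do not depend on the field. Hence:

- **(B1)** Applying a $\mathbb Q$-algebra homomorphism to the coefficients does not increase $\underline L$, and extending the field does not change it. In particular, we may set $\epsilon=0$ when the coefficients lie in $\mathbb K[[\epsilon]]$.
- **(B2)** $\underline L(f,\,g\circ f)\le\underline L(f)+\underline L(g)$, since composition is a polynomial map on coefficients.

### 2.3 Boolean simulation

Running times refer to multitape machines. For nondeterministic algorithms, random access changes them only by polylogarithmic factors [GS89]. Fix a universal machine $\mathcal U$ that simulates $t$ steps of any fixed program in $O(t\log t)$ steps [HS66].

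**Fact 2.3 ([PF79]; see [FLMV05] for uniformity).** *For any time bound $t$ and input lengths at most $t$, a NAND circuit with $t\log^{O(1)}t$ gates decides whether $\mathcal U$ accepts within $t$ steps. The type and predecessors of a gate can be computed from its index in time $\log^{O(1)}t$.*

### 2.4 The generator

For $P(z)$ in $k$ variables of degree at most $d$, let $G_l(z,y)=[\tau^l]P(z+\tau y)$. The generator with $n$ outputs is $\mathsf{Gen}_P=(G_0,\dots,G_{n-1})$. It has seed length $2k$ and degree at most $d$.

Fix a seed $(a,b)$, take $k$ new variables $u$, and put
$$p_j(u)=G_j(a,b+u),\qquad g_l(\tau,u)=G_l\big(a+\tau(b+u),\,b+u\big).$$
Then $\deg p_j\le j$. Expanding $P\big(a+(\tau+\tau')(b+u)\big)$ in two ways gives
$$g_l=\sum_{j=l}^d\binom jl p_j\,\tau^{j-l},\qquad P(a+b+u)=\sum_{j=0}^dp_j(u).\tag{1}$$
Let $g_l^{<j}$ be the part of the first sum that involves only $p_0,\dots,p_{j-1}$. For $l<i\le j$,
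$$g_l\equiv g_l^{<j},\qquad g_i\equiv g_i^{<j}+\binom jip_j\tau^{j-i}\pmod{\tau^{j-i+1}}.\tag{2}$$

**Splitting variables.** For a constant $r$, let $q=\lceil(d+1)^{1/r}\rceil$. Writing exponents in base $q$ turns $P$ into a polynomial $Q$ with the same coefficients, $kr$ variables, and degree at most $krq$. Substituting the powers $z_i^{q^j}$, $j<r$, recovers $P$. For constant $k$ this takes $O(\log d)$ gates.

## 3 Hitting sets from hardness, with constants counted

We need the main theorem of [GKSS19] with a bound on bit lengths. The proof is a variant of theirs. It solves a differential equation term by term, as in [Kop15].

**Lemma 3.1.** *There is a constant $c_0$ with the following property. Let $P\in\mathbb Z[z_1,\dots,z_k]$ have degree at most $d$ and $B$-bit coefficients, and let $s\ge2$. If $C\circ\mathsf{Gen}_P=0$ for some nonzero $C\in\mathcal C(s,s,s)$, then $P$ has a circuit in $\mathcal C\big(k,d,(s^kkdB)^{c_0}\big)$.*

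*Proof.* Substitute $G_0,G_1,\dots$ into $C$ one at a time, and let $G_i$ be the first substitution that makes it zero. Fix the later variables to integers in $[0,s]$ so that the resulting circuit $C'$ has $C'(G_0,\dots,G_{i-1},x_i)\ne0$.

This polynomial in $x_i$ has the root $G_i$, of some multiplicity $m\ge1$. Let $H=\partial_{x_i}^{m-1}C'$. Both $H$ and $\partial_{x_i}H$ have circuits of degree at most $s$ and length $\mathrm{poly}(s)$, and
$$H(G_0,\dots,G_i)=0,\qquad(\partial_{x_i}H)(G_0,\dots,G_i)\ne0.$$
Choose $(a,b)\in\{0,\dots,sd\}^{2k}$ at which the second polynomial takes a value $\lambda\ne0$. Put $\Lambda(u)=(\partial_{x_i}H)(p_0,\dots,p_i)$, so that $\Lambda(0)=\lambda$.

We have $H(g_0,\dots,g_i)=0$. For $j>i$, take the coefficient of $\tau^{j-i}$ and use (2):
$$\binom ji\,\Lambda\,p_j=-[\tau^{j-i}]\,H(g_0^{<j},\dots,g_i^{<j}).\tag{3}$$

The polynomials $p_0,\dots,p_i$ have at most $s^k$ monomials each, with integer coefficients of $\mathrm{poly}(s,k,d,B)$ bits. Compute them directly. Then apply (3) for $j=i+1,\dots,d$. Extract the coefficient by interpolation, and replace $1/\Lambda$ by $\lambda^{-1}\sum_{e=0}^d(1-\Lambda/\lambda)^e$. By induction, this computes every $p_j$ correctly in all degrees up to $d$.

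Each step is a circuit of length and degree $\mathrm{poly}(s,k,d,B)$ applied to earlier outputs. At $u=0$ those outputs equal the integers $p_{j'}(0)$. By Fact 2.1, every gate of the whole circuit therefore has a value of $\mathrm{poly}(s,k,d,B)$ bits at the origin.

Sum the outputs and truncate to degree $d$ by Fact 2.2. By (1), this computes $P(a+b+u)$. Finally substitute $u=z-a-b$. ∎

If $P$ has no such circuit, the values of $\mathsf{Gen}_P$ on $\{0,\dots,sd\}^{2k}$ form a hitting set for $\mathcal C(s,s,s)$.

## 4 Bootstrapping white-box tests

### 4.1 From any saving to a non-trivial test

**Lemma 4.1.** *The hypothesis of Theorem 1.4 gives a non-trivial test without preprocessing.*

*Proof.* Write $k_0,\beta,\varepsilon_0$ for the constants in the hypothesis, and assume $\varepsilon_0<k_0$. Let $F\in\mathcal C(k,d,s)$, with $k$ a large constant and $d\le s$. Clear its denominators, and set
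$$q=2d+1,\qquad r=\lfloor k/(k_0+\beta)\rfloor\ge1,\qquad D=q^r.$$
If $s>D^{\min(\beta,1)/3}$, then $q^k\le D^{2(k_0+\beta)}\le s^{O(1)}$, with an exponent independent of $k$. In that case evaluate $F$ on a grid. We may now assume that $s$ is below this threshold and that $D$ is large.

Arrange $k_0r$ of the variables in $k_0$ groups, and replace the $j$-th variable of group $i$ by $z_i^{q^{j-1}}$. Set the remaining variables to a point $y\in\{0,\dots,d\}^{k-k_0r}$, and call the result $F_y(z)$. Then $F=0$ if and only if every $F_y$ is zero. Each $F_y^2$ has a circuit with $O(s)$ gates and degree at most $D$.

A sum of squares of integer polynomials is zero only if every summand is zero. (This observation also underlies the test in [CGGM26].) Group the $F_y^2$ into sums with at most $D^\beta$ gates each. Since $k-k_0r-\beta r<k_0+\beta$, we need only $O(sq^{k_0+\beta})$ sums.

The coefficients of each sum have $O(s^2)$ bits. It therefore suffices to test it modulo $O(s^2)$ distinct primes in $(D,2D]$. These primes exist because $s^2\le D^{2/3}$, and we can guess them and check their primality. The total time is
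$$s^{O(1)}q^{k_0+\beta}D^{k_0+\beta-\varepsilon_0}=O\big(d^{(1-\varepsilon)k}s^{c}\big),\qquad\varepsilon=\frac{\varepsilon_0}{k_0+\beta},$$
where $c$ does not depend on $k$. ∎

### 4.2 Computations as polynomials

Assume a non-trivial test, possibly with preprocessing. Put $\omega=6c_0+1$, taking $c_0$ to be a positive integer. We fix a large constant $k$ below. A *scale* is a sufficiently large power of two $d$, and at scale $d$ we set
$$N=d^k,\qquad t=d^{k-1},\qquad w=d^\omega.$$
Identify the integers below $N$ with the grid $X=\{0,\dots,d-1\}^k$.

A *statement* $S$ is a string of at most $t$ bits, consisting of a program and its data. It is *true at scale $d$* if
$$\exists\,\sigma\in\{0,1\}^{(2d)^\omega}\quad\forall\,x\in X\quad\exists\,\pi\in\{0,1\}^t:\quad\mathcal U\text{ accepts }(S,\sigma,x,\pi)\text{ within }t\text{ steps}.$$
We call the run for a given $x$ *column $x$*. A program can read its own code, since that is part of $S$.

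The circuit of Fact 2.3 for this computation has fewer than $N$ gates. Index them by elements of $X$, and reserve one more index for checking the output.

Let $R(\iota,g,x)$ be a rational polynomial in $1+k+k$ variables. For $g\in X$, put $W_g(x)=R(0,g,x)$ and define $E_g(x)$ as follows.

| Role of $g$ | $E_g(x)$ |
|---|---|
| input bit $S_j$ | $W_g(x)-S_j$ |
| input bit of $\sigma$ | $W_g(x)-W_g(0)^2$ |
| input bit of the digit $x_i$ | $W_g(x)-\chi(x_i)$ |
| input bit of $\pi$ | $W_g(x)^2-W_g(x)$ |
| NAND of $h$ and $h'$ | $W_g(x)-1+W_h(x)W_{h'}(x)$ |
| check of the output gate $h$ | $W_h(x)-1$ |
| unused | $0$ |

Here $\chi$ is the polynomial of degree less than $d$ that gives the relevant bit on $\{0,\dots,d-1\}$. Let $Z(\xi)=\prod_{j<d}(\xi-j)$. Call $R$ a *certificate* for $S$ if, for every $g\in X$, the *row polynomial*
$$I_g(x)=E_g(x)-\sum_{i=1}^kZ(x_i)\,R(i,g,x)$$
is identically zero. Proving that a polynomial vanishes on a grid in this way is standard [Alo99, BS08].

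**Lemma 4.2.** *A statement with a certificate is true. Conversely, given strings $\sigma$ and $(\pi_x)_{x\in X}$ showing that $S$ is true, one can compute a certificate $R$ of degree at most $3kd$ in time $\mathrm{poly}(N)$. For $\mu=k!\,(d!)^{3k}$, the polynomial $\mu R$ has integer coefficients of at most $d^3$ bits.*

*Proof.* If $R$ is a certificate, every $E_g$ vanishes on $X$. The second row of the table, taken at $x=0$, makes $W_g(0)$ Boolean. It then makes $W_g$ constant on $X$. So all columns share one Boolean string $\sigma$. By induction along the circuit, the values $W_g(x)$ form an accepting computation for each $x$.

Conversely, let $W_g$ interpolate the values of gate $g$ on $X$, with individual degree less than $d$. Take $W_g=0$ if $g$ is not a gate. Then $E_g$ vanishes on $X$. Divide it successively by $Z(x_1),\dots,Z(x_k)$. The remainder has individual degree less than $d$ and vanishes on $X$, so it is zero. The quotients have degree at most $2k(d-1)$.

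Obtain $R$ by interpolating $W_g$ and these quotients over $\iota\in\{0,\dots,k\}$ and $g\in X$. Its degree is at most $3kd$.

Each interpolation over $X$ introduces a denominator dividing $(d!)^k$, and the $E_g$ are at most quadratic in the $W_g$. Division by the monic $Z$ introduces none. So $\mu R$ is integral. There are $O(k)$ interpolations and divisions in a single variable, each adding $O(d^2\log d)$ bits. ∎

Say that a string $v\in\{0,1\}^w$ *proves $S$ at scale $d$* if it encodes a circuit in $\mathcal C(2k+1,3kd,w)$ that computes a certificate for $S$. Provable statements are true.

**Lemma 4.3 (Columns check rows).** *For a suitable constant $k$, a program at scale $d$ can check each of the following conditions in $O(d^{k-2})$ steps per column. Here $S'$ is a statement of length $O(d^{k-2})$ that the program constructs, and any preprocessing string is included in its data.*

1. *A prefix of $\sigma$ proves $S'$ at scale $d$, or at scale $2d$.*
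2. *A given string $v$ does not prove $S'$ at scale $d$.*

*Moreover, whether $S'$ has a proof at scale $d$ can be decided in nondeterministic time $\mathrm{poly}(N)$.*

*Proof.* Given $v$ and $g$, Fact 2.3 lets us build a circuit for $I_g$ in time $O(|S'|)+\mathrm{poly}(w)$. It consists of $O(k)$ restricted copies of the circuit $v$, together with circuits for $Z$ and $\chi$. It lies in $\mathcal C(k,6kd,w^2)$.

For condition 1 at scale $d$, column $x$ checks that the prefix is a valid encoding. It then runs the test on $I_x$, reading the test's choices from $\pi$. All columns can accept exactly when all row polynomials are zero. At scale $2d$ there are $2^kN$ rows, and each column checks $2^k$ of them.

For condition 2, either $v$ is not a valid encoding, or $\pi$ supplies a row $g$ and a point of $\{0,\dots,6kd\}^k$ at which $I_g$ is nonzero.

Apart from handling $S'$, the time per column is $O(d^{(1-\varepsilon)k}w^{c'})$, where $c'$ does not depend on $k$. Choose $k\ge(c'\omega+2)/\varepsilon$. For the last claim, guess $v$ and test all $N$ rows. ∎

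The machine $\mathcal U$ runs these programs within $t$ steps. So statements can assert conditions 1 and 2, and conjunctions of them.

**Lemma 4.4.** *Suppose $S$ is true but has no proof at scale $d$. Let $R$ be any certificate produced by Lemma 4.2. If $s^{2k+1}\le d$, then $\mathsf{Gen}_{\mu R}$ is a generator for $\mathcal C(s,s,s)$.*

*Proof.* Otherwise Lemma 3.1 gives a circuit for $\mu R$ of degree at most $3kd$ and length at most
$$\big(d\cdot(2k+1)\cdot3kd\cdot d^3\big)^{c_0}\le d^{6c_0}.$$
Dividing its output by $\mu$ gives a circuit for $R$ of length at most $w$. That circuit proves $S$. ∎

### 4.3 True statements with no proof

**Lemma 4.5.** *At every scale, a true statement with no proof can be found in $\mathsf{FP}^{\mathsf{NP}}$, together with strings showing that it is true.*

*Proof.* Identify $w$-bit strings with the integers $0\le v<2^w$. Define statements $S_v$, which share one program and differ only in the data $v$:

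> $S_v$: the string $v$ does not prove $S_0$; and either $v=2^w-1$, or $S_{v+1}$ has a proof.

These are statements by Lemma 4.3. Let $V$ be the set of $v$ for which $S_v$ has a proof.

We claim that $0\notin V$. If $0\in V$, then $S_0$ is true, so $1\in V$, and inductively every $S_v$ is true. Then no string proves $S_0$, a contradiction.

Membership in $V$ is an NP question. Binary search with $w$ queries finds $v\notin V$ such that $v+1\in V$ or $v=2^w-1$. No string proves $S_0$, so $S_v$ is true, and it has no proof. The oracle then finds $\sigma$ and the $\pi_x$ bit by bit. ∎

**Lemma 4.6.** *Suppose the test needs no preprocessing. There are statements $T_d$, computable in time $\mathrm{poly}(d)$, such that for infinitely many scales $d$ the statement $T_d$ is true and has no proof.*

*Proof.* Partition the scales into consecutive blocks $d_0,2d_0,\dots,d_1$, where $d_1=2^{d_0^{\omega+1}}$. Within a block, define:

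> For $d<d_1$, $T_d$: the statement $T_{2d}$ has a proof at scale $2d$.
>
> $T_{d_1}$: the statement $T_{d_0}$ has no proof at scale $d_0$.

The first kind is covered by Lemma 4.3. The last is checked by exhaustive search in each column, in time $2^{d_0^\omega}\mathrm{poly}(d_0)\le d_1$.

Suppose every true statement in the block has a proof. Then truth and provability coincide in the block. So $T_{d_0},T_{2d_0},\dots,T_{d_1}$ all have the same truth value. But $T_{d_1}$ says that $T_{d_0}$ is false. Hence every block contains a true statement with no proof. ∎

### 4.4 Proofs of Theorems 1.6 and 1.4

**(a) implies (c).** Given a large $s$, let $d$ be the least power of two with $d\ge s^{2k+1}$. Apply Lemmas 4.5, 4.2 and 4.4, and evaluate the generator on a grid. For bounded $s$, use the full grid $\{0,\dots,s\}^s$.

**(c) implies (a).** Use the hitting set as the preprocessing string.

**(c) implies (b).** Take a hitting set for $s=d^2$. For some integer constant $c$, it has at most $d^c$ points, with coordinates of at most $d^c$ bits. Project it to the first $k=2c+2$ coordinates.

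There are at least $2^{(d/k)^k}$ polynomials with $0/1$ coefficients and individual degree at most $d/k$. They take only $2^{O(d^{2c+1})}$ different lists of values on the set. Two of them therefore agree on it, and the oracle finds such a pair. Their difference is nonzero and vanishes on the hitting set, so it has no circuit in $\mathcal C(k,d^2,d^2)$.

**(b) implies (c).** Split the variables of the hard polynomial $P$ with $r=\lceil4c_0/\delta\rceil$, obtaining $Q$. A circuit for $Q$ of degree at most $krq$ gives one for $P$ of degree $O(d)\le d^2$, with a polylogarithmic loss in length. So such circuits for $Q$ have length greater than $d^{\delta/2}$.

Since $q^{c_0}=O(d^{\delta/4})$, this exceeds the bound of Lemma 3.1 when $d$ is a sufficiently large constant power of $s$. Thus $\mathsf{Gen}_Q$ gives the hitting set.

**The final claim of Theorem 1.6.** On a circuit of length $s$, choose $d$ as in the first implication. Guess strings showing that $T_d$ is true, and reject if they fail to do so. Compute the certificate $R$. Accept if the circuit vanishes on the values of $\mathsf{Gen}_{\mu R}$ over a sufficiently large grid.

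This takes polynomial time. At the scales given by Lemma 4.6 some guess succeeds, and by Lemma 4.4 every successful guess gives a hitting set. The algorithm is then correct on all inputs of length $s$. Every large power of two arises from some $s$, so there are infinitely many such lengths.

Theorem 1.4 now follows from Lemma 4.1. ∎

## 5 The generator against nondeterministic circuits

### 5.1 Two tools

**Lemma 5.1 (Lifting).** *Let $\mathbb K$ be algebraically closed of characteristic zero. Let $F(e,p)$ be a system of $M$ polynomials in $1+M$ variables, and let $p^*$ be an isolated zero of $F(0,\cdot)$. Then there are $m\ge1$ and $p(\epsilon)\in\mathbb K[[\epsilon]]^M$ with $p(0)=p^*$ and $F(\epsilon^m,p(\epsilon))=0$.*

*Proof.* A component of $\{F=0\}$ through $(0,p^*)$ has dimension at least one. That point is isolated in its intersection with $\{e=0\}$. So the component is a curve on which $e$ is not constant. Expand the coordinates at a point of its normalization above $(0,p^*)$, choosing the local parameter $\epsilon$ so that $e=\epsilon^m$. ∎

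**Taylor maps.** Let $\mathbb K$ be the algebraic closure of a rational function field over $\mathbb C$, and let $\xi$ be some of its indeterminates. The derivations $\partial/\partial\xi_j$ extend uniquely to $\mathbb K$, and they act on $\mathbb K[[\epsilon]]$ coefficientwise. The map
$$\theta(f)=\sum_\nu\frac{\partial^\nu f}{\nu!}\,\zeta^\nu$$
is a ring homomorphism $\mathbb K[[\epsilon]]\to\mathbb K[[\epsilon]][[\zeta]]$. It sends $\xi$ to $\xi+\zeta$ and fixes $\mathbb C$, $\epsilon$ and the other indeterminates. It commutes with setting $\epsilon=0$.

### 5.2 Proof of Theorem 1.7

Suppose $\Phi$ is thin, has at most $s$ gates, and $\overline{Y_\Phi}$ contains the image of $\mathsf{Gen}_P$. We bound $\underline L(P)$.

**Choosing an equation.** The closure of the image is irreducible. So it lies in the closure of the projection of a single irreducible component $\mathcal Z$ of $\{\Phi=0\}$.

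Let $r$ be least such that $x_0,\dots,x_r$ are algebraically dependent on $\mathcal Z$. Their relations form a prime ideal of height one, generated by an irreducible polynomial $A$. We have $A(G_0,\dots,G_r)=0$. Choose $i\le r$ with
$$A(G_0,\dots,G_i,x_{i+1},\dots,x_r)=0,\qquad A(G_0,\dots,G_{i-1},x_i,\dots,x_r)\ne0.\tag{4}$$
Then $A$ depends on $x_i$. So the other coordinates $\bar x=(x_j)_{j\le r,\,j\ne i}$ are algebraically independent on $\mathcal Z$. From now on we write $A(\bar x,x_i)$.

**Lemma 5.2 (Generic roots are easy).** *Let $(\alpha,\phi)$ be a zero of $A$ over an extension of $\mathbb C$, with the coordinates of $\alpha$ algebraically independent over $\mathbb C$. There is a unique power series $\Psi(\zeta)$ with $\Psi(0)=\phi$ and $A(\alpha+\zeta,\Psi(\zeta))=0$. Its truncation to degree $e$ has border complexity $\mathrm{poly}(s,e)$.*

We defer the proof to Section 5.3.

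**Approaching the generator from generic points.** Let $a$, $b$, $v=(v_0,\dots,v_{i-1})$ and $x_{>i}=(x_{i+1},\dots,x_r)$ be indeterminates. Let $\mathbb K$ be the algebraic closure of the field they generate over $\mathbb C$. Write $\xi=(a,b)$ and $G_{<i}=(G_0,\dots,G_{i-1})$.

By (4), $G_i(\xi)$ is an isolated root of $A\big((G_{<i}(\xi),x_{>i}),\,\cdot\,\big)$. Lemma 5.1 gives $\phi\in\mathbb K[[\epsilon]]$ such that
$$\phi|_{\epsilon=0}=G_i(\xi),\qquad A(\alpha,\phi)=0,\qquad\text{where }\alpha=\big(G_{<i}(\xi)+\epsilon^mv,\ x_{>i}\big).$$
The coordinates of $\alpha$ are algebraically independent over $\mathbb C$. So Lemma 5.2 gives a series $\Psi$ over $\mathbb K((\epsilon))$.

Apply the Taylor map in $\xi$ to $A(\alpha,\phi)=0$. The root $\phi$ is simple, so its lift to a power series is unique. Hence
$$\Psi\big(G_{<i}(\xi+\zeta)-G_{<i}(\xi),\,0\big)=\theta(\phi).$$
The coefficients of $\Psi$ may have poles at $\epsilon=0$. Those of the right side do not, and at $\epsilon=0$ it becomes $G_i(\xi+\zeta)$. Substitute $\zeta=(\tau(b+u),u)$. In the notation of Section 2.4,
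$$\Psi\big(g_0-p_0(0),\dots,g_{i-1}-p_{i-1}(0),\,0\big)\equiv g_i\pmod\epsilon,\tag{5}$$
and every coefficient on the left lies in $\mathbb K[[\epsilon]]$.

**The reconstruction.** Let $p_{j,e}$ be the homogeneous part of $p_j$ of degree $e$. Let $\mathcal T_j$ be the tuple of all $p_{j',e}$ with $j'\le j$ and $e\le d$. The entries of $\mathcal T_{i-1}$ have degree less than $s$, so $\underline L(\mathcal T_{i-1})\le\mathrm{poly}(s^k,k,d)$.

Fix $j$ with $i\le j\le d$. In (5), consider the terms of degree $j-i$ in $\tau$ and degree $e\le d$ in $u$. On the right they give $\binom jip_{j,e}$.

On the left, these terms are unchanged if we replace $\Psi$ by its truncation $\Psi_{2d}$, because the arguments have no constant term. By (2), they are also unchanged if we replace each $g_l$ by $g_l^{<j}$. Therefore
$$\binom jip_{j,e}(u)\equiv[\tau^{j-i}\rho^e]\ \Psi_{2d}\Big(\big(g_l^{<j}(\tau,\rho u)-p_l(0)\big)_{l<i},\ 0\Big)\pmod\epsilon.$$

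For fixed scalars $\tau$ and $\rho$, the arguments are affine combinations of the entries of $\mathcal T_{j-1}$. The expression has degree at most $2d^2$ in each of $\tau$ and $\rho$. By interpolation, Lemma 5.2 and (B2), adjoining these right sides to $\mathcal T_{j-1}$ raises its border complexity by at most $\mathrm{poly}(s,d)$. Setting $\epsilon=0$ and using (B1),
$$\underline L(\mathcal T_j)\le\underline L(\mathcal T_{j-1})+\mathrm{poly}(s,d).$$

By (1), $P(z)=\sum_jp_j(z-a-b)$. So $\underline L(P)\le\mathrm{poly}(s^k,k,d)$ over $\mathbb K$, and hence over $\mathbb C$ by (B1). ∎

### 5.3 Proof of Lemma 5.2

The point $(\alpha,\phi)$ is a generic point of the irreducible hypersurface $A=0$. So $\partial_{x_i}A(\alpha,\phi)\ne0$, which gives existence and uniqueness of $\Psi$. The coefficients of $\Psi$ lie in $\mathbb C(\alpha,\phi)$, and any two generic points generate isomorphic fields. By (B1), it suffices to treat the point $(\bar x,x_i)$ in the function field $\mathbb C(\mathcal Z)$.

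Extend $\bar x$ by further coordinates $\bar w$ to a transcendence basis of $\mathbb C(\mathcal Z)$. The remaining $M\le s$ coordinates, which include $x_i$, form a point $p^*$ over $\mathbb K_0=\overline{\mathbb C(\bar x,\bar w)}$. Since $\mathcal Z$ is a component of $\{\Phi=0\}$, the point $p^*$ is an isolated zero of $\Phi(\bar x,\bar w,\cdot)$.

Choose $M$ complex linear combinations $F$ of the outputs of $\Phi$ for which $p^*$ remains isolated. This can be done one at a time: each new combination is chosen not to vanish on any positive-dimensional component through $p^*$ of the previous zero set. The system $F$ has a circuit with $O(s^2)$ gates.

Take new indeterminates $h=(h_1,\dots,h_M)$. Lemma 5.1, applied over $\overline{\mathbb K_0(h)}$, gives $p(\epsilon)$ with
$$p(0)=p^*,\qquad F(\bar x,\bar w,p(\epsilon))=\epsilon^mh.$$
The $M$ values on the right are algebraically independent over $\mathbb K_0$. So the polynomials $F(\bar x,\bar w,\cdot)$ are algebraically independent, and so are the coordinates of $p(\epsilon)$. In characteristic zero, the first fact makes the Jacobian determinant a nonzero polynomial. The second makes its value at $p(\epsilon)$ nonzero. Let $J$ be the Jacobian matrix at that point.

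Let $\theta$ be the Taylor map in $\bar x$. The series $\theta(p(\epsilon))$ solves $F(\bar x+\zeta,\bar w,\cdot)=\epsilon^mh$. Starting from $q=p(\epsilon)$, each step of
$$q\ \leftarrow\ q-J^{-1}\big(F(\bar x+\zeta,\bar w,q)-\epsilon^mh\big)$$
gains one order of agreement with this series. After $e$ steps, Fact 2.2 gives a circuit with $\mathrm{poly}(s,e)$ gates for its truncation to degree $e$. The constants of this circuit are Laurent series in $\epsilon$, but its outputs have no poles.

Set $\epsilon=0$. By (B1), the truncation of $\theta(p^*)$ has border complexity $\mathrm{poly}(s,e)$. Its coordinate $\theta(x_i)$ satisfies $A(\bar x+\zeta,\theta(x_i))=0$, so it equals $\Psi$. ∎

### 5.4 Proof of Corollary 1.8

**(a) implies (b).** Split the variables of $P_d$ with $r=\lceil4c_1/\delta\rceil$, obtaining $Q$ with $\underline L(Q)\ge d^\delta-O(\log d)$. This exceeds the bound of Theorem 1.7 when $d$ is a sufficiently large constant power of $s$. Take the map $\mathsf{Gen}_Q$.

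**(b) implies (a).** There is a universal circuit $U(w,x)$ with $O(m^2)$ parameters $w$ and $O(m^2)$ gates, whose specializations include all univariate polynomials computed with $m$ gates. Let $n=O(m^2)$ exceed the number of parameters. The image of
$$w\mapsto\big(U(w,1),\dots,U(w,n)\big)$$
is accepted by a thin circuit with $\mathrm{poly}(m)$ gates. Let $G(t)$ elude this circuit.

Let $R(t,x)$ be the polynomial of degree less than $n$ in $x$ whose values at $x=1,\dots,n$ are the coordinates of $G(t)$. If $\underline L(R)\le m$, then every $G(t)$ lies in the closure of the image, a contradiction. So $n!\,R$ is an explicit polynomial in $\ell+1$ variables, of degree $\mathrm{poly}(m)$ and border complexity at least $m$. Take $m=\lceil d^\delta\rceil$ for a small $\delta$.

**Hitting sets imply (a).** Take an explicit polynomial-size hitting set for polynomials of degree and border complexity at most $s$. For a large constant $k$, linear algebra finds a nonzero $k$-variate polynomial of degree at most $s$ that vanishes on it [HS80]. This polynomial has border complexity greater than $s$.

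**The three constructions.** Fix $r<n$ and a set of fewer than $(n-r)^2$ positions. The matrices that are the sum of a rank-$r$ matrix and a matrix supported on those positions form a set of dimension less than
$$(2nr-r^2)+(n-r)^2=n^2.$$
This set is accepted by a thin circuit with $O(n^3)$ gates. A single map $G$ from (b) eludes all these circuits. So for each such set, some polynomial vanishing on it is nonzero at $G(t)$. The same polynomial rules out a decomposition of $G(t)$ over any extension field.

Tensors of rank less than $n^2/3$ have fewer than $n^3$ parameters, and they are accepted by a thin circuit with $O(n^5)$ gates. The image of a quadratic map from $\mathbb C^{n-1}$ is accepted by a thin circuit with $O(n^3)$ gates. The same argument applies to both. ∎

## 6 Open problems

- Can the NP oracle in Theorem 1.6 be removed when the test is deterministic? Can conclusion 2 of Theorem 1.4 be made to hold at all lengths?
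- The test of [CGGM26] saves a constant fraction of the exponent for set-multilinear circuits. Does it have an analogue for constant-variate circuits of high degree? By Theorem 1.6, this would give polynomial-size hitting sets in $\mathsf{FP}^{\mathsf{NP}}$ unconditionally.
- Does Theorem 1.7 hold with ordinary complexity in place of border complexity?
- Can the variables $t_1,\dots,t_\ell$ in Corollary 1.8 be replaced by explicit integers of polynomial bit length? The equation $A$ may have exponential degree, so a grid argument does not suffice.
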